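\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\TV}[1]{\left\Vert #1\right\Vert_{\mathrm{TV}}}
\newcommand{\tmix}{t_{\mathrm{mix}}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\re}{Re}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{hyp}[thm]{Hypothesis}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\title{Sharp convergence to equilibrium for telegraph processes\\ with position-dependent jump rates}
\author{Claude}
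\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\begin{abstract}
We consider a particle moving at unit speed on the line, whose velocity flips at a rate depending on its position and direction. For arbitrary locally bounded rates, we give an explicit necessary and sufficient condition for exponential convergence in total variation. We identify the best exponent exactly when it is at most half the tail exponent of the invariant law, and within a factor two otherwise. For monotone rates, including all those of Fontbona, Gu\'erin and Malrieu, we compute the mixing time from every initial position up to universal constants, and we obtain a cutoff for distant starting points.
\end{abstract}

\noindent\textbf{MSC Classification 2020:} 60J25, 60K05, 37A30, 34C10.

\section{Introduction}

\subsection{The model and main results}

Velocity jump processes are among the simplest piecewise deterministic Markov processes \cite{Davis}. They serve as models of bacterial motion and, under the name of zig-zag processes, as non-reversible Monte Carlo samplers (see the survey \cite{Bsurvey}). In both settings one wants to know when they reach equilibrium exponentially fast, and how long this takes. We address these questions in dimension one, for the total variation distance.

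Let $Z_t=(Y_t,W_t)$ be the Markov process on $\R\times\{-1,+1\}$ with generator
\[
Lf(y,w)=w\,\partial_yf(y,w)+r(y,w)\big(f(y,-w)-f(y,w)\big),\qquad
r(y,w)=a(y)\ind_{\{yw\le0\}}+b(y)\ind_{\{yw>0\}}.
\]
Thus $a$ is the jump rate of inward runs and $b$ that of outward runs. Our only standing assumption is the following.

\begin{hyp}\label{hyp:gen}
The functions $a,b:\R\to[0,\infty)$ are measurable and locally bounded, and
\[
\ell:=\int_\R e^{-F(y)}\,dy<\infty,\qquad\text{where}\quad F(y)=\int_0^y\sgn(x)\,(b(x)-a(x))\,dx .
\]
\end{hyp}

The invariant law is $\mu=\ell^{-1}e^{-F(y)}dy\otimes\frac12(\delta_{-1}+\delta_{+1})$. We write $\mu_t^z$ for the law of $Z_t$ when $Z_0=z$.

Fontbona, Gu\'erin and Malrieu \cite{FGM16} assume that $a$ and $b$ are even and bounded away from zero, that $a$ is nonincreasing and $b$ nondecreasing on $[0,\infty)$, and that $b>a$ outside the origin. Their main theorem provides $K,\kappa,\lambda>0$ such that
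\begin{equation}\label{eq:FGM}
\TV{\mu_t^{y,w}-\mu_t^{\tilde y,\tilde w}}\le Ke^{\kappa(|y|\vee|\tilde y|)}e^{-\lambda t}.
\end{equation}
The proof does not give the order of magnitude of these constants. Explicit and sharp estimates had been obtained for constant rates in \cite{FGM12}, and on the circle in \cite{MM}. Bierkens and Roberts \cite{BR} extended exponential ergodicity to continuous rates with $\inf b>\sup a$ near each end of the line. Other sufficient conditions are given in \cite{BRZ,Fetique}, and Vasdekis and Roberts \cite{VR} showed that heavy tails rule out exponential ergodicity. Hypocoercive methods give explicit upper bounds in $L^2(\mu)$ \cite{ADNR,LW,EGHLM}. Finally, Bierkens and Verduyn Lunel \cite{BVL} described the $L^2$ spectrum as the zero set of a holomorphic function when $a=0$ and $F$ is smooth and grows fast enough.

Define the \emph{optimal exponent}
\[
\Lambda=\sup\Big\{\lambda\ge0:\ \sup_{t\ge0}e^{\lambda t}\TV{\mu_t^z-\mu}<\infty\text{ for every }z\Big\}.
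\]
Our first result decides when it is positive. For $\lambda>0$, put $m_\lambda(y)=e^{2\lambda|y|-F(y)}$ and
\[
\delta_\pm(\lambda)=\limsup_{y\to+\infty}\Big(1+\int_0^y\frac{a(\pm x)}{m_\lambda(\pm x)}\,dx\Big)\int_y^\infty m_\lambda(\pm x)\,dx\ \in[0,\infty].
\]

\begin{thm}[Criterion for exponential convergence]\label{th:crit}
One has $\Lambda>0$ if and only if $\delta_+(\lambda)$ and $\delta_-(\lambda)$ are finite for some $\lambda>0$.
\end{thm}

\begin{ex}[Unbounded rates and irregular tails]
Let $a=|y|^p$ and $b=|y|^p+|y|^q$ with $p,q\ge0$. For $\lambda<1/2$, the product defining $\delta_\pm(\lambda)$ is of order $y^{p-2q}$. Hence $\Lambda>0$ exactly when $p\le2q$.

If $a$ has compact support, then $\Lambda>0$ exactly when $\mu$ has an exponential moment. This can happen although $e^{-F}dy$ has no Poincar\'e inequality: take $a=0$ and let $b$ vanish on arbitrarily long intervals, with $F(y)\ge|y|$.
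\end{ex}

We next compute $\Lambda$. For $y\ne0$, let $\tau_y$ be the time needed to come back to $y$ from $(y,\sgn y)$, and let $\varphi_y(\zeta)=\E e^{\zeta\tau_y}$. Set
\[
\lambda_\infty^\pm=\sup\{\lambda\ge0:\ \varphi_{\pm R}(\lambda)<\infty\text{ for some }R>0\},\qquad\lambda_\infty=\lambda_\infty^+\wedge\lambda_\infty^- .
\]
Proposition~\ref{prop:hille} locates this threshold within a factor $4$ in terms of $\delta_\pm$. A complex number $\zeta$ with $\re\zeta<\lambda_\infty$ is called a \emph{root} if the linear differential system $Lf=-\zeta f$ has a nonzero solution such that
\begin{equation}\label{eq:root}
f(y,\sgn y)=\varphi_y(\zeta)\,f(y,-\sgn y)\qquad\text{for all large }|y|.
\end{equation}
Wherever the Laplace transform of the return time to $(0,+1)$ converges, the roots are the points at which it equals $1$. Let
\[
\Lambda_0=\lambda_\infty\wedge\inf\{\re\zeta:\ \zeta\ne0\text{ is a root}\},\qquad
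\alpha=\sup\Big\{\theta\ge0:\int_\R e^{\theta|y|-F(y)}dy<\infty\Big\}.
\]

\begin{thm}[Optimal exponent]\label{th:exp}
One has
\[
\min(\Lambda,\alpha/2)=\Lambda_0\qquad\text{and}\qquad\Lambda\le\alpha .
\]
In particular $\Lambda=\Lambda_0$ if $\Lambda_0<\alpha/2$ or $\alpha=\infty$, and $\Lambda_0\le\Lambda\le2\Lambda_0$ in all cases.
\end{thm}

\begin{cor}[Best constant in \eqref{eq:FGM}]\label{cor:FGM}
Under the assumptions of \cite{FGM16}, let $\underline a=\inf a$ and $\bar b=\sup b\le\infty$. Then $\lambda_\infty=\frac12(\sqrt{\bar b}-\sqrt{\underline a})^2$ and $\Lambda=\Lambda_0$. Estimate \eqref{eq:FGM} holds, with suitable $K$ and $\kappa$, for every $\lambda<\Lambda_0$ and for no $\lambda>\Lambda_0$.
\end{cor}

\begin{rem}[The factor two]
When $\Lambda_0=\alpha/2<\infty$ we do not determine $\Lambda$ exactly, but the upper bound can be attained. Let $a=0$ and let $b$ be constant, so that $\alpha=b$. The forward equation shows that $\mu_t^{0,+1}$ has density $\frac b4(e^{-b|y|}-we^{-bt})$ on $\{|y|<t\}$ and an atom of mass $e^{-bt}$ at $(t,+1)$. Other starting points reduce to this one by symmetry and the Markov property. Thus $\Lambda=b=2\Lambda_0$.
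\end{rem}

The number $\Lambda_0$ is implicit and says nothing about prefactors. For monotone rates we obtain explicit non-asymptotic bounds that match from above and below.

\begin{hyp}\label{hyp:mon}
On each half-line, $b$ and $b-a$ are nondecreasing functions of $|y|$. There is a constant $\gamma\ge0$ such that $a\le\gamma\le b$ outside the origin.
\end{hyp}

This is weaker than the assumptions of \cite{FGM16}, as it requires neither symmetry nor a positive lower bound. It covers the zig-zag sampler for every positive log-concave density with a mode at $0$ and every constant refreshment rate $\gamma\ge0$. For $y\ge0$, define
\[
h(y)=e^{F(y)}\int_y^\infty e^{-F(x)}dx,\qquad H(y)=\int_0^y\big(1+2a(x)h(x)\big)\,dx,
\]
and use the mirror formulas for $y<0$. Then $H(y)$ is the mean time to reach the origin from $y$, starting inwards. Let
\[
\Theta=\frac1\ell\int_\R(a+b)\,h^2e^{-F}\,dy,\qquad T=\Theta+\frac{\ell^2}{\Theta}.
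\]
Finally, set $d_y(t)=\max_w\TV{\mu_t^{y,w}-\mu}$, $\tmix(y,\varepsilon)=\inf\{t:d_y(t)\le\varepsilon\}$ and $\tmix(y)=\tmix(y,1/4)$.

\begin{thm}[Mixing time]\label{th:mix}
There are universal constants $c,C>0$ such that, under Hypothesis~\ref{hyp:mon}, for all $y\in\R$, $t\ge0$ and $0\le\lambda\le c/T$,
\begin{equation}\label{eq:upper}
d_y(t)\le C\exp\big(-\lambda t+\lambda(1+C\lambda T)H(y)\big).
\end{equation}
In particular $d_y(t)\le Ce^{C|y|/\ell}e^{-ct/T}$. Moreover,
\begin{equation}\label{eq:tmix}
c\,\big(T+H(y)\big)\le\tmix(y)\le C\big(T+H(y)\big).
\end{equation}
For each $\varepsilon\in(0,1)$ there is $C_\varepsilon$, depending on $\varepsilon$ only, such that
\begin{equation}\label{eq:cutoff}
|\tmix(y,\varepsilon)-H(y)|\le C_\varepsilon\big(T+\sqrt{TH(y)}\big).
\end{equation}
\end{thm}

By \eqref{eq:cutoff}, there is a cutoff at time $H(y)$ whenever $H(y)/T\to\infty$. The two terms of $T$ correspond to two obstacles. The return time to $(0,+1)$ has mean $2\ell$ and variance $4\ell\Theta$. If $\Theta\gg\ell$, the motion is diffusive and needs a time $\Theta$ to cross the bulk of $\mu$. If $\Theta\ll\ell$, it is almost periodic and needs a time $\ell^2/\Theta$ to forget its phase.

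\begin{ex}[From ballistic to diffusive]
Let $a=\gamma$ and $b=\gamma+|F'|$ with $F=|y|^p$. Uniformly in $p\ge1$ and $\gamma\ge0$, one has $\ell\asymp1$ and $\Theta\asymp\gamma+p^{-2}$. Therefore $\tmix(0)\asymp\gamma+(\gamma+p^{-2})^{-1}$.

For any fixed convex $F$, $T\asymp\gamma\ell^2$ as $\gamma\to\infty$. So Theorem~\ref{th:mix} remains sharp in the diffusive scaling of \cite{FGM16}, in which time is accelerated by a factor of order $\gamma$.
\end{ex}

\begin{rem}[Convexity alone is not enough]
Take $a=\varepsilon^{-1}\ind_{\{|y|\le\varepsilon\}}$ and $b=a+\varepsilon^{-1}\ind_{\{|y|\ge1\}}$. Then $F$ is convex and $T\to4$ as $\varepsilon\to0$. However, the particle only turns in thin layers around $-1,0,1$. If $Y_0=0$, its position at any fixed integer time concentrates near these three points. Hence $\tmix(0)\to\infty$, and \eqref{eq:tmix} fails.
\end{rem}

Several ingredients of the proofs are classical. Proposition~\ref{prop:hille} is Hille's non-oscillation argument \cite{Hille}, applied after an exponential change of weights. Section~\ref{sec:exp} uses quasi-compactness, and also Landau's theorem as in the proof of Kendall's renewal theorem. The idea of first making two paths cross comes from \cite{FGM12,FGM16}, and we use Harris' theorem in the form of \cite{HM}. Integrals like $\Theta$ occur as asymptotic variances in \cite{BD}. The link between cutoff and concentration of hitting times is familiar for birth-and-death chains \cite{DLP}.

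Section~\ref{sec:hit} studies hitting times. Theorems~\ref{th:crit} and~\ref{th:exp} and Corollary~\ref{cor:FGM} are proved in Section~\ref{sec:exp}. Sections~\ref{sec:coupling} and~\ref{sec:lower}, which rely only on Section~\ref{sec:hit}, give the upper and lower bounds of Theorem~\ref{th:mix}.

\subsection{Preliminaries}

We write $(P_t)$ for the semigroup, and we normalize the total variation distance to be at most $1$. Relations involving $L$ are meant almost everywhere in $y$.

If $f$ is locally Lipschitz in $y$, then $f(Z_t)-\int_0^tLf(Z_u)du$ is a martingale \cite{Davis}; integrability is automatic because the speed is finite. Hence every solution of $Lf=-\zeta f$ satisfies $P_tf=e^{-\zeta t}f$. Conversely, let $f$ be locally bounded with $P_tf=e^{-\zeta t}f$ for all $t$. Conditioning on the first jump gives
\begin{equation}\label{eq:duhamel}
f(y,w)=e^{\psi(t)}f(y+wt,w)+\int_0^te^{\psi(u)}r(y+wu,w)f(y+wu,-w)\,du,
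\end{equation}
where $\psi(t)=\int_0^t(\zeta-r(y+wu,w))du$. This is the integrated form of $Lf=-\zeta f$. In particular $f$ is locally Lipschitz. The solutions of this system form a two-dimensional space, and the solution with given values at a point is entire in $\zeta$.

Our hypotheses are invariant under $(y,w)\mapsto(-y,-w)$. We therefore state one-sided results on the right half-line only. For $x\ge0$, let $\sigma_x$ be the hitting time of $(x,-1)$. From $(x,+1)$ it equals $\tau_x$, and this also defines $\tau_0$ and $\varphi_0$. Let $\sigma_*$ be the hitting time of $o=(0,+1)$. The visits to $o$ cut the path into independent \emph{cycles}. Their length $\tau$ is the sum of $\tau_0$ and of an independent excursion time to the left.

\section{Hitting times}\label{sec:hit}

\subsection{The occupation measure of an excursion}

For $y\ge0$, set
\[
G(y)=\int_y^\infty e^{-F},\qquad s(y)=e^{F(y)}+\int_0^yae^F=1+\int_0^ybe^F .
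\]

\begin{lem}[Occupation formula]\label{lem:green}
Starting from $o$, the process reaches $y\ge0$ before $\sigma_0$ with probability $1/s(y)$. For measurable $g\ge0$, let $D(y)=e^{F(y)}\int_y^\infty(g(x,+1)+g(x,-1))e^{-F(x)}dx$. Then
\[
\E_{y,+1}\int_0^{\tau_y}g(Z_t)\,dt=D(y),\qquad
\E_{y,-1}\int_0^{\sigma_0}g(Z_t)\,dt=\int_0^y\big(g(x,-1)+a(x)D(x)\big)dx .
\]
\end{lem}

\begin{proof}
The function equal to $s(y)$ at $(y,+1)$ and to $s(y)-e^{F(y)}$ at $(y,-1)$ is annihilated by $L$ and vanishes at $(0,-1)$. The process leaves bounded intervals almost surely, so optional stopping gives the first claim. The function $s\ge e^F$ is nondecreasing and unbounded. Hence $\sigma_0<\infty$ almost surely from $o$, and so from every state on the right.

By monotone convergence, we may assume that $g$ is bounded with bounded support. Let $u(y,-1)$ be the last integral in the statement and $u(y,+1)=u(y,-1)+D(y)$. Then $u$ is bounded, $Lu=-g$ and $u(0,-1)=0$. Thus $u(z)=\E_z\int_0^{\sigma_0}g(Z_t)dt$. The formula for $D$ follows from the Markov property at $\tau_y$.
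\end{proof}

The mean occupation measure of a cycle is therefore $2\ell\mu$, which proves that $\mu$ is invariant. We also get
\begin{equation}\label{eq:means}
\E\tau=2\ell,\qquad\E\tau_y=2h(y),\qquad\E_{y,-1}\sigma_0=H(y).
\end{equation}

\subsection{Exponential moments}

Let $\lambda,R\ge0$, and let $\rho\ge0$ be locally Lipschitz on $[R,\infty)$. Define
\[
V_\rho(y,-1)=\exp\int_R^y(\lambda+a\rho),\qquad V_\rho(y,+1)=(1+\rho(y))V_\rho(y,-1).
\]
A direct computation gives
\begin{equation}\label{eq:ric}
\begin{gathered}
(L+\lambda)V_\rho(y,-1)=0,\qquad(L+\lambda)V_\rho(y,+1)=V_\rho(y,-1)\,\cR_\lambda\rho(y),\\
\text{where}\quad\cR_\lambda\rho=\rho'-(b-a)\rho+2\lambda(1+\rho)+a\rho^2 .
\end{gathered}
\end{equation}

\begin{lem}[Riccati equation]\label{lem:ric}
\begin{enumerate}
\item[(i)] If $\cR_\lambda\rho\le0$ on $[R,\infty)$, then $\E_ze^{\lambda\sigma_R}\le V_\rho(z)$ there.
\item[(ii)] Assume that $\varphi_R(\lambda)<\infty$ and $\re\zeta\le\lambda$. Then $f(z)=\E_ze^{\zeta\sigma_R}$ solves $Lf=-\zeta f$ on $[R,\infty)$, and $f(y,+1)=\varphi_y(\zeta)f(y,-1)$. Moreover $\rho(y)=\varphi_y(\lambda)-1$ is finite and solves $\cR_\lambda\rho=0$.
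\end{enumerate}
\end{lem}

\begin{proof}
In (i), $e^{\lambda t}V_\rho(Z_t)$ stopped at $\sigma_R$ is a positive supermartingale, and $V_\rho(R,-1)=1$.

In (ii), a path from $(R,+1)$ reaches $(y,+1)$ without jumping with probability $e^{-\int_R^yb}$. It then passes through $(y,-1)$ before $\sigma_R$. So $f$ is locally bounded and $f(y,+1)=\varphi_y(\zeta)f(y,-1)$. Conditioning on the first jump gives \eqref{eq:duhamel} on $[R,\infty)$. For $\zeta=\lambda$, the equation at $w=-1$ shows that $f=V_\rho$, and then \eqref{eq:ric} gives $\cR_\lambda\rho=0$.
\end{proof}

\begin{prop}[The threshold at infinity]\label{prop:hille}
Let $\lambda>0$. If $8\lambda\delta_+(\lambda)<1$, then $\lambda\le\lambda_\infty^+$. If $\lambda<\lambda_\infty^+$, then $2\lambda\delta_+(\lambda)\le1$. Consequently $\lambda_\infty\le\alpha/2$, and $\lambda_\infty>0$ if and only if $\delta_+(\lambda)$ and $\delta_-(\lambda)$ are finite for some $\lambda>0$.
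\end{prop}

\begin{proof}
Write $m=m_\lambda$, $M(y)=\int_y^\infty m$ and $N(y)=1+\int_0^ya/m$. With $u=m\rho$, we have
\[
m\,\cR_\lambda\rho=u'+2\lambda m+\frac am\,u^2 .
\]
Suppose that $8\lambda MN\le1$ on $[R,\infty)$, and take $u=2\lambda M+1/(4N)$. Then $u\le1/(2N)$ and $u'=-2\lambda m-a/(4mN^2)$. So $\cR_\lambda\rho\le0$, and $\varphi_R(\lambda)<\infty$.

Conversely, suppose that $\varphi_R(\lambda)<\infty$. Then some $u\ge0$ solves $u'=-2\lambda m-au^2/m$ on $[R,\infty)$. It satisfies $u\ge2\lambda M$ and $(1/u)'\ge a/m$. Hence $M$ is finite and $2\lambda M(y)\int_R^ya/m\le1$. Since $M(y)\to0$, we get $2\lambda\delta_+(\lambda)\le1$.

Finally, $\delta_+$ is nondecreasing in $\lambda$. Indeed, the term $1$ does not contribute when $M$ is finite, and $m_\lambda(x')/m_\lambda(x)$ increases with $\lambda$ when $x'>x\ge0$. The last assertions follow.
\end{proof}

\section{The optimal exponent}\label{sec:exp}

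\subsection{Below the threshold}

Let $f$ be a solution associated with a root $\zeta$. Choose $R$ and $\lambda\ge\re\zeta$ with $\varphi_{\pm R}(\lambda)<\infty$. At a large $y$, both $f$ and $\E_ze^{\zeta\sigma_R}$ satisfy the linear condition \eqref{eq:root}. These two solutions are thus proportional:
\begin{equation}\label{eq:weyl}
f(z)=f(R,-1)\,\E_ze^{\zeta\sigma_R}\qquad\text{on }[R,\infty),
\end{equation}
and likewise on the left.

\begin{lem}\label{lem:periph}
If $\zeta$ is a root with $\re\zeta\le0$, then $\zeta=0$ and $f$ is constant.
\end{lem}

\begin{proof}
By \eqref{eq:weyl}, $e^{\zeta t}f(Z_t)$ is a bounded martingale. Hence $f(z)=f(o)\E_ze^{\zeta\sigma_*}$, so $f(o)\neq0$, and $\E e^{\zeta\tau}=1$. Cycles with two jumps give the law of $\tau$ an absolutely continuous component. This forces $\zeta=0$.
\end{proof}

\begin{prop}[Expansion of the semigroup]\label{prop:qc}
Assume that $\lambda_\infty>0$. Then $0<\Lambda_0\le\Lambda$, and $\Lambda\le\re\zeta$ for every nonzero root $\zeta$. More precisely, let $0<\lambda'<\lambda<\Lambda_0$ and $\varphi_{\pm R}(\lambda)<\infty$. If $\sigma$ is the entrance time of $Y$ in $[-R,R]$, then
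\begin{equation}\label{eq:Vbound}
\TV{\mu_t^z-\mu}\le Ce^{-\lambda't}\,\E_ze^{\lambda\sigma}
\end{equation}
for some $C$ independent of $z$ and $t$.
\end{prop}

\begin{proof}
Fix any $0<\lambda'<\lambda<\lambda_\infty$ and $R>0$ with $\varphi_{\pm R}(\lambda)<\infty$. Let $V(z)=\E_ze^{\lambda\sigma}\ge1$. This function is locally bounded. It is $\mu$-integrable by Lemma~\ref{lem:green}, since $\E_{R,+1}\int_0^{\tau_R}V(Z_t)dt\le\varphi_R(\lambda)/\lambda$. Let $\cB$ be the Banach space of complex measurable functions with norm $\|f\|=\sup|f|/V$.

\emph{Step 1: the essential spectral radius of $P_1$ on $\cB$ is at most $e^{-\lambda}$.}
Write $P_t=N_t+\Gamma_t$, where $\Gamma_t$ is the contribution of the paths that meet $[-R,R]$ and jump at least once before time $t$.

The paths with $\sigma>t$ contribute at most $e^{-\lambda t}V$ to $N_tV$. The only other path in $N_t$ is a straight line, which enters $[-R,R]$ at some time $t_0\le t$ and leaves it by time $t_0+2R$. The probability of not jumping before $t_0$ is at most $e^{-\lambda t_0}V(z)$. Also $\E_{R,+1}[V(Z_u);\tau_R>u]\le e^{-\lambda u}\varphi_R(\lambda)$. Therefore
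\[
\|N_t\|\le\Big(1+e^{2\lambda R}\max_\pm\varphi_{\pm R}(\lambda)\Big)e^{-\lambda t}.
\]

The paths in $\Gamma_t$ stay in $I_t=[-R-t,R+t]$, where the rates are bounded by some $\bar r$. The $n$ jump times of such a path have density at most $\bar r^n$. Its final position is an affine function of the last jump time, with slope $\pm2$. So $\Gamma_t$ has a density bounded by $\bar re^{\bar rt}/2$, which vanishes unless both positions lie in $I_t$. In particular $\sup_{t\le1}\|P_t\|<\infty$.

We claim that $\Gamma_tN_t^j\Gamma_t$ is compact for every $j\ge0$. A bounded sequence $(f_n)$ in $\cB$ has a subsequence that converges weak-$*$ in $L^\infty(I_t\times\{-1,+1\})$. Along it, $\Gamma_tf_n$ converges pointwise and boundedly. By dominated convergence, $N_t^j\Gamma_tf_n$ converges in $L^1(I_t\times\{-1,+1\})$. The second factor $\Gamma_t$ turns this into uniform convergence, which proves the claim.

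Expanding $(N_t+\Gamma_t)^n$, we see that $P_t^n$ is within $\|N_t\|^n+n\|N_t\|^{n-1}\|\Gamma_t\|$ of a compact operator. By Nussbaum's formula \cite{Nussbaum}, the essential spectral radius of $P_t$ is at most $\|N_t\|$. Step 1 follows on taking $t$-th roots for large integers $t$.

\emph{Step 2: the eigenvalues.}
By Step 1, the spectral subspace $\cE$ of $P_1$ for the spectral values of modulus at least $e^{-\lambda'}$ is finite-dimensional. This subspace and its spectral complement are invariant under every $P_t$. On the complement, $\|P_t\|\le Ce^{-\lambda't}$. On $\cE$, $(P_t)$ is a measurable semigroup of invertible matrices, so $P_t=e^{-tA}$ for some matrix $A$.

The eigenvalues of $A$ are exactly the roots with $\re\zeta\le\lambda'$. Indeed, an eigenvector $f$ solves $Lf=-\zeta f$ by \eqref{eq:duhamel}. For $y>R$, optional stopping at $\tau_y\wedge t$ gives \eqref{eq:root}, because
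\[
|e^{\zeta t}|\,\E_{y,+1}\big[|f(Z_t)|;\tau_y>t\big]\le\|f\|\,e^{(\lambda'-\lambda)t}\,V(y,+1)\longrightarrow0 .
\]
Conversely, let $f$ be associated with such a root. By \eqref{eq:weyl} and Jensen's inequality,
\begin{equation}\label{eq:theta}
|f|\le CV^{\lambda'/\lambda}.
\end{equation}
So $f\in\cB$ and $P_tf=e^{-\zeta t}f$, whence $f\in\cE$.

\emph{Step 3: conclusion.}
By Lemma~\ref{lem:periph}, the kernel of $A$ consists of the constants, and the other eigenvalues have positive real part. There are finitely many of them, so $\Lambda_0>0$. There is no Jordan block at $0$, since $P_tg=g-t$ would contradict the invariance of $\mu$. Invariance also shows that the projection on the constants is $g\mapsto\mu(g)$. Thus, in $\cB$,
\[
P_tg=\mu(g)+\sum_\zeta e^{-\zeta t}p_{\zeta,g}(t)+O\big(e^{-\lambda't}\|g\|\big).
\]
The sum runs over the nonzero roots with $\re\zeta\le\lambda'$. Each $p_{\zeta,g}$ is a polynomial whose constant term is the spectral projection $\Pi_\zeta g$.

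If $\lambda'<\Lambda_0$, the sum is empty. This gives \eqref{eq:Vbound} and $\Lambda\ge\Lambda_0$.

Now let $\zeta\ne0$ be a root with solution $f$, and choose $\lambda'>\re\zeta$. By \eqref{eq:theta}, the bounded functions $f\ind_{\{V\le n\}}$ converge to $f$ in $\cB$. So $\Pi_\zeta g(z)\ne0$ for some bounded $g$ and some $z$. The Laplace transform of $t\mapsto P_tg(z)-\mu(g)$ then has a pole at $\zeta$, and so $\Lambda\le\re\zeta$.
\end{proof}

\subsection{At the threshold}

A slow excursion need not be visible in total variation, so the next bound is not automatic. We use Landau's theorem \cite[Chapter II, Theorem 5b]{Widder}: if the Laplace transform of a positive measure has a finite abscissa of convergence, it cannot be continued analytically to a neighborhood of that real point.

\begin{prop}\label{prop:threshold}
If $\lambda_\infty<\alpha/2$, then $\Lambda\le\lambda_\infty$.
\end{prop}

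\begin{proof}
By symmetry, assume that $\lambda_\infty=\lambda_\infty^+$. Let $\bar\lambda(y)$ be the abscissa of convergence of $\varphi_y$. By Lemma~\ref{lem:ric}, it is nondecreasing in $y\ge0$ and tends to $\lambda_\infty$.

Suppose that $\Lambda>\lambda_\infty$. Let $g=\ind_{\{y<0\}}$ and
\[
c_\pm(\zeta)=\mu(g)-\zeta\int_0^\infty e^{\zeta t}\big(P_tg(0,\pm1)-\mu(g)\big)dt .
\]
These functions are analytic for $\re\zeta<\Lambda$ and real on the real axis, and $c_\pm(0)=\mu(g)>0$. For $\re\zeta<0$ they equal $-\zeta\int_0^\infty e^{\zeta t}P_tg(0,\pm1)dt$. Since $g$ vanishes during an excursion to the right, $c_+=\varphi_0c_-$ in that half-plane. Dividing both functions by a power of $\zeta-\lambda_\infty$, we may assume that they do not vanish together at $\lambda_\infty$.

Let $X_\zeta$ solve $LX=-\zeta X$ on $[0,\infty)$ with $X_\zeta(0,\pm1)=c_\pm(\zeta)$. For $\re\zeta<0$, it is a multiple of $\E_ze^{\zeta\sigma_0}$. By analytic continuation,
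\begin{equation}\label{eq:cont}
X_\zeta(y,+1)=\varphi_y(\zeta)X_\zeta(y,-1)\qquad\text{whenever }\re\zeta<\bar\lambda(y).
\end{equation}
It is enough to find $R$ with $\bar\lambda(R)=\lambda_\infty$ and $X_{\lambda_\infty}(R,-1)\ne0$. Indeed, \eqref{eq:cont} then continues $\varphi_R$ across its abscissa, against Landau's theorem. If $\lambda_\infty=0$, we can take $R=0$. Assume from now on that $\lambda_\infty>0$.

Let $\zeta$ range over an interval $J=[\lambda_\infty-\varepsilon,\lambda_\infty]\subset(0,\infty)$ on which $X_\zeta\not\equiv0$. The functions
\[
u=e^{-\zeta y}X_\zeta(y,-1),\qquad v=e^{\zeta y-F(y)}\big(X_\zeta(y,+1)-X_\zeta(y,-1)\big)
\]
satisfy $u'=(a/m_\zeta)v$ and $v'=-2\zeta m_\zeta u$. Write $(u,v)$ as a positive multiple of $(\cos\vartheta,-\sin\vartheta)$, with $\vartheta$ continuous on $[0,\infty)\times J$. Then
\begin{equation}\label{eq:prufer}
\partial_y\vartheta=\frac a{m_\zeta}\sin^2\vartheta+2\zeta m_\zeta\cos^2\vartheta\ge0 .
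\end{equation}
The set $\{(y,\zeta):\zeta\in J,\ \zeta<\bar\lambda(y)\}$ is connected. On it, \eqref{eq:cont} gives $u\ne0$ and $v/u=m_\zeta(\varphi_y(\zeta)-1)>0$. So $\vartheta$ stays there in a single interval $(j\pi-\pi/2,j\pi)$. For each $\zeta<\lambda_\infty$ in $J$, the set contains all large $y$. By \eqref{eq:prufer} and continuity, $\vartheta\le j\pi$ on all of $[0,\infty)\times J$. Hence $\vartheta(\cdot,\lambda_\infty)$ increases to a finite limit.

Next, $\int_0^\infty a/m_{\lambda_\infty}=\infty$. Otherwise, for $\zeta\in(\lambda_\infty,\alpha/2)$, both $a/m_\zeta$ and $m_\zeta$ would be integrable on $[0,\infty)$. We would have $\delta_+(\zeta)=0$, which contradicts Proposition~\ref{prop:hille}.

By \eqref{eq:prufer}, the limit of $\vartheta(\cdot,\lambda_\infty)$ is therefore a multiple of $\pi$. So for $\zeta=\lambda_\infty$ we have $u\ne0$ and $v/u\ge0$ on some half-line $[R,\infty)$. There, $\rho=X_{\lambda_\infty}(\cdot,+1)/X_{\lambda_\infty}(\cdot,-1)-1$ is nonnegative and solves $\cR_{\lambda_\infty}\rho=0$. Lemma~\ref{lem:ric} gives $\varphi_R(\lambda_\infty)<\infty$, and this $R$ is as required.
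\end{proof}

\subsection{Proofs of the results on the exponent}

\begin{proof}[Proof of Theorems~\ref{th:crit} and~\ref{th:exp}]
As the speed is $1$, $\TV{\mu_t^o-\mu}\ge\mu(|y|>t)$. Hence $\Lambda\le\alpha$.

We have $\Lambda_0\le\lambda_\infty\le\alpha/2$. We also have $\Lambda_0\le\Lambda$: this is Proposition~\ref{prop:qc} if $\lambda_\infty>0$, and otherwise $\Lambda_0=0$ by Lemma~\ref{lem:periph}. If $\Lambda_0<\lambda_\infty$, then $\Lambda\le\Lambda_0$ by Proposition~\ref{prop:qc}. If $\Lambda_0=\lambda_\infty<\alpha/2$, then $\Lambda\le\Lambda_0$ by Proposition~\ref{prop:threshold}. In the remaining case, $\Lambda_0=\alpha/2$. This proves Theorem~\ref{th:exp}.

It follows that $\Lambda>0$ if and only if $\Lambda_0>0$, that is, if and only if $\lambda_\infty>0$. Proposition~\ref{prop:hille} now gives Theorem~\ref{th:crit}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:FGM}]
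Let $\lambda_*=\frac12(\sqrt{\bar b}-\sqrt{\underline a})^2$. We have
\[
\cR_\lambda\rho=\rho'+(1+\rho)\Big(2\lambda+a\rho-\frac{b\rho}{1+\rho}\Big),\qquad
\max_{\rho\ge0}\Big(\frac{b\rho}{1+\rho}-a\rho\Big)=(\sqrt b-\sqrt a)^2 .
\]
If $\lambda<\lambda_*$, some constant $\rho$ satisfies $\cR_\lambda\rho\le0$ on a half-line; this is the Lyapunov function of \cite{FGM16}. If $\lambda>\lambda_*$, a nonnegative solution of $\cR_\lambda\rho=0$ would eventually have $\rho'\le-\varepsilon<0$, which is impossible. Hence $\lambda_\infty=\lambda_*$.

Now $\alpha=\bar b-\underline a$ is either infinite or larger than $2\lambda_*$. So $\Lambda=\Lambda_0$. For constant $\rho$, the function $V_\rho$ grows at most exponentially, so \eqref{eq:Vbound} yields \eqref{eq:FGM} for every $\lambda<\Lambda_0$.

Conversely, \eqref{eq:FGM} gives $\TV{\mu_t^z-\mu_{t+1}^z}\le Ke^{\kappa(|y|+1)}e^{-\lambda t}$ for $z=(y,w)$. Summing over $t,t+1,\dots$ shows that $\lambda\le\Lambda$.
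\end{proof}

\section{A coupling for monotone rates}\label{sec:coupling}

From now on Hypothesis~\ref{hyp:mon} holds, and $c,C$ denote positive universal constants that may change from line to line. We use two more scales,
\[
B=\ell+\gamma\ell^2,\qquad\ell_0=\min(\ell,1/\gamma).
\]
The potential $F$ is convex and nonnegative. Hence $h$ is nonincreasing in $|y|$ on each half-line, $h(0+)+h(0-)=\ell$, and $h\le1/(b-a)$. Furthermore,
\begin{equation}\label{eq:mass}
\int_0^\infty(a+b)e^{-F}=\int_0^\infty(F'+2a)e^{-F}\le1+2\gamma h(0+),\qquad
\int_0^\infty h^2e^{-F}\ge\int_0^\infty G^2e^{-F}=\frac{h(0+)^3}3 .
\end{equation}
Adding the two sides, and using $h\le\ell$, $a+b\ge\gamma$ and $T\ge2\ell$, we obtain
\begin{equation}\label{eq:scales}
\frac{\gamma\ell^2}{12}\le\Theta\le2B,\qquad B\le13\,T .
\end{equation}

Here is the plan. We let the process meet an independent stationary copy. With high probability, the copy that moves outwards soon comes back, and then lags behind the other by a time of order $\ell_0$. We show that such a lag is forgotten in a time of order $T$.

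\subsection{Returning to the origin}

\begin{lem}[Hitting time of the origin]\label{lem:hit}
For $y\ge0$ and $0\le\lambda\le1/(8B)$,
\[
\E_{y,-1}e^{\lambda\sigma_0}\le e^{\lambda(1+8\lambda B)H(y)},\qquad\E_{y,+1}e^{\lambda\sigma_0}\le\tfrac32\,e^{\lambda(1+8\lambda B)H(y)} .
\]
\end{lem}

\begin{proof}
Take $\rho=\theta h$ with $\theta=2\lambda(1+8\lambda B)\le4\lambda$. Then $\rho\le1/2$. Since $h'-(b-a)h=-1$,
\[
\cR_\lambda\rho=-\theta+2\lambda(1+\rho)+a\rho^2\le-\theta+2\lambda+16\lambda^2B=0 .
\]
Apply Lemma~\ref{lem:ric} with $R=0$.
\end{proof}

\begin{lem}[Lyapunov function]\label{lem:lyap}
Let $\lambda_1=1/(8B)$. There is a locally Lipschitz function $\Phi\ge1$ such that $\Phi(0,\pm1)=1$, $\Phi(y,-\sgn y)\le\Phi(y,\sgn y)$, and
\[
L\Phi\le-\lambda_1\Phi+16\lambda_1,\qquad\E_z\sigma_*\le12B\,\Phi(z).
\]
In particular $P_t\Phi\le e^{-\lambda_1t}\Phi+16$ and $\mu(\Phi)\le16$.
\end{lem}

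\begin{proof}
On the right, let $\Phi=V_\rho$ with $\lambda=\lambda_1$, $R=0$ and $\rho=4\lambda_1e^F\min(G,G(0)-G)$. Use the mirror definition on the left. Since $\rho(0)=0$, the two definitions agree at the origin.

Where $G<G(0)/2$, we have $\rho=4\lambda_1h$, and $\cR_{\lambda_1}\rho\le0$ as in the previous proof. Elsewhere, $\rho\le4\lambda_1h$ and $\rho'-(b-a)\rho=4\lambda_1$, so $\cR_{\lambda_1}\rho\le8\lambda_1$. This second region lies in $[0,\ell]$, because $G'=-G/h\le-G/\ell$. On it, $\Phi(y,-1)\le e^{\lambda_1\ell(1+4\gamma\ell)}\le2$. The drift inequality follows from \eqref{eq:ric}.

The same description of $\rho$ gives $\log\Phi(y,w)\ge\lambda_1H(y)-4\lambda_1\gamma\ell^2\ge\lambda_1H(y)-\frac12$. Hence $H\le8B\Phi$. By \eqref{eq:means}, $\E_{y,w}\sigma_*\le H(y)+4\ell\le12B\Phi(y,w)$.
\end{proof}

\begin{lem}[Excursions are usually short]\label{lem:short}
For $x\ge0$ and $K>2$, $\PP(\tau_x>K\ell_0)\le3/\sqrt K$.
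\end{lem}

\begin{proof}
If $\ell_0=\ell$, use Markov's inequality and $\E\tau_x\le2\ell$. Otherwise, put $\lambda=\gamma/K$ and $\theta=\sqrt{2/K}<1$, so that $\gamma\theta^2=2\lambda$. For $y\ge x$, let
\[
f(y,-1)=e^{-(\lambda+\gamma\theta)(y-x)},\qquad f(y,+1)=(1-\theta)f(y,-1).
\]
From $a\le\gamma\le b$ we get $Lf\ge\lambda f$. So $e^{-\lambda t}f(Z_t)$ is a bounded submartingale until $\sigma_x$, and $\E e^{-\lambda\tau_x}\ge1-\theta$. Hence $(1-e^{-1})\PP(\tau_x>1/\lambda)\le\theta$.
\end{proof}

\subsection{Forgetting a time lag}

Define $x_+>0$ by $\int_0^{x_+}(a+b)=1$, and let
\[
v_+=\int_0^{x_+}b(x)(x_+-x)^2dx .
\]
Define $v_-$ in the same way on the left. On $[0,x_+]$ we have $F\le1$ and $b\ge\gamma$, so $x_+\le e\ell_0$. The next lemma shows that excursions with a single jump already carry enough randomness.

\begin{lem}\label{lem:v}
One has $v_++v_-\ge\ell_0^2\min(1,\Theta/\ell)/600$.
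\end{lem}

\begin{proof}
Let $\beta=b(x_+)$. On $(0,x_+)$, the function $b$ is at most $\beta$ and has integral at least $1/2$. Under these constraints, $v_+$ is smallest when the mass is packed against $x_+$. This gives $v_+\ge1/(24\beta^2)$. Moreover $h(x)\le(x_+-x)_++h(x_+)$, and $h(x_+)\le1/(\beta-\gamma)$ if $\beta>\gamma$.

Suppose that $\gamma\ell\le1$. Then $h(x_+)\le2/\beta$: use the last bound if $\beta\ge2\gamma$, and $h\le\ell\le1/\gamma$ otherwise. By \eqref{eq:mass} and $a\le b$,
\[
\int_0^\infty(a+b)h^2e^{-F}\le4v_++\frac8{\beta^2}\int_0^\infty(a+b)e^{-F}\le4v_++\frac{24}{\beta^2}\le580\,v_+ .
\]
Adding the two sides gives $\ell\Theta\le580(v_++v_-)$, and here $\ell_0=\ell$.

Suppose that $\gamma\ell>1$, so that $\ell_0=1/\gamma$. By symmetry, assume that $h(0+)\ge\ell/2$. If $\beta\le5\gamma$, then $v_+\ge1/(600\gamma^2)$. If not, $x_+\ge h(0+)-h(x_+)\ge1/(4\gamma)$, and $v_+\ge\gamma x_+^3/3\ge1/(192\gamma^2)$.
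\end{proof}

For $K\ge1$, set $\omega_K(u)=\sup_{0\le\delta\le K\ell_0}\TV{\mu_u^o-\mu_{u+\delta}^o}$. This is a nonincreasing function of $u$.

\begin{lem}[Time lags]\label{lem:lag}
For $K,M\ge1$ and $u>0$, $\omega_K(u)\le CK/\sqrt M+4MT/u$.
\end{lem}

\begin{proof}
Considering excursions with one jump, we see that the law of $\tau_0/2$ dominates
\[
e^{-1}b(x)\ind_{(0,x_+)}(x)\,dx=e^{-1}\int_0^\infty\ind_{I_k}(x)\,dk\;dx,\qquad I_k=\{x\in(0,x_+):b(x)>k\}.
\]
Each nonempty $I_k$ is an interval with right end $x_+$. So we can write $\tau_0=\xi+\eta U$ in law, with $U$ uniform on $[0,1]$ and independent of $(\xi,\eta)$. Here $\eta=2|I_k|$ with weight $e^{-1}|I_k|dk$, and $\eta=0$ with the remaining weight. Thus
\[
0\le\eta\le2e\ell_0,\qquad\E\eta^2=\frac4e\int_0^\infty|I_k|^3dk=\frac{12}e\,v_+ .
\]

Let $S_n$ be the total length of $n=\lceil M\max(1,\ell/\Theta)\rceil$ cycles, so that $\E S_n=2n\ell\le4MT$. Decomposing each of the $2n$ excursions, we write $S_n=\sum_j(\xi_j+\eta_jU_j)$. Let $\Sigma=\sum_j\eta_j^2$. Lemma~\ref{lem:v} gives $\E\Sigma\ge cM\ell_0^2$, and $\Var\Sigma\le(2e\ell_0)^2\E\Sigma$. By Chebyshev's inequality, $\Sigma\ge\E\Sigma/2$ outside an event of probability at most $C/M$.

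Condition on the pairs $(\xi_j,\eta_j)$, with $\Sigma>0$. Then $S_n$ has a symmetric log-concave density with variance $\Sigma/12$. The maximum of such a density is at most the inverse of its standard deviation \cite{Hensley}. A unimodal density and its translate by $\delta$ are at total variation distance at most $\delta$ times the maximum. Hence, for $\delta\le K\ell_0$, we can couple $S_n$ with a copy $S_n'$ so that $S_n'=S_n+\delta$ outside an event of probability at most $C/M+CK/\sqrt M$.

Run two processes that regenerate at times $S_n$ and $S_n'$. On the event $\{S_n'=S_n+\delta,\ S_n\le u\}$, the first at time $u$ and the second at time $u+\delta$ have the same conditional law $\mu^o_{u-S_n}$. Finally, $\PP(S_n>u)\le4MT/u$.
\end{proof}

\subsection{Coupling with a stationary copy}

\begin{prop}\label{prop:small}
If $\Phi(z)\le128$ and $t\ge CT$, then $\TV{\mu_t^z-\mu}\le1/4$.
\end{prop}

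\begin{proof}
Let $Z$ start from $z$, and let $\tilde Z$ be an independent stationary copy. Let $S$ be the first time at which $Y=\tilde Y$, and put $\varepsilon=1/30$.

\emph{The paths meet.}
Let $y_+$ be the smallest $y\ge0$ with $G(y)\le\varepsilon\ell$, and define $y_-\le0$ in the same way. On $[0,y_+)$ we have $e^F=h/G\le1/\varepsilon$. Hence $y_+\le\ell/\varepsilon$ and $s(y_+)\le B/(\varepsilon^2\ell)$. By Lemma~\ref{lem:green} and Wald's identity, the mean time to reach $y_+$ from $o$ is at most $2\ell s(y_+)\le2B/\varepsilon^2$. The same holds for $y_-$.

With Lemma~\ref{lem:lyap}, this gives a time $t_1=CB$ by which $Y$ has visited both points with probability at least $1-\varepsilon$. The times of these visits are independent of $\tilde Z$. So, outside an event of probability $2\varepsilon$, we have $\tilde Y\le y_+$ at the first visit to $y_+$ and $\tilde Y\ge y_-$ at the first visit to $y_-$. By continuity, $\PP(S>t_1)\le3\varepsilon=1/10$.

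\emph{After the meeting.}
Let $x\ge0$, $K>2$, $u>0$ and $t'\ge2u+K\ell_0$. From $(x,+1)$, the process reaches $(x,-1)$ at time $\tau_x$. From $(x,-1)$, it reaches $o$ at time $\sigma_*$. The strong Markov property at these two times gives
\begin{align*}
\TV{\mu_{t'}^{x,+1}-\mu_{t'}^{x,-1}}
&\le\PP(\tau_x>K\ell_0)+\sup_{0\le\delta\le K\ell_0}\TV{\mu_{t'-\delta}^{x,-1}-\mu_{t'}^{x,-1}}\\
&\le\PP(\tau_x>K\ell_0)+\PP_{x,-1}(\sigma_*>u)+\omega_K(u)\\
&\le\frac3{\sqrt K}+\frac{12B}u\min_w\Phi(x,w)+\omega_K(u).
\end{align*}
The same bound holds for $x<0$. Lemma~\ref{lem:lyap} gives $\E\Phi(Z_{S\wedge t_1})\le128+16\lambda_1t_1\le C$. Applying the strong Markov property to the pair at time $S$, we get, for $t\ge t_1+2u+K\ell_0$,
\[
\TV{\mu_t^z-\mu}\le\frac1{10}+\frac3{\sqrt K}+\frac{CB}u+\frac{CK}{\sqrt M}+\frac{4MT}u .
\]
Choose $K$, then $M$, then $u/T$ to be large universal constants, and recall \eqref{eq:scales}.
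\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem~\ref{th:mix}]
Take $t_0=CT$ such that Proposition~\ref{prop:small} applies and $P_{t_0}\Phi\le\Phi/2+16$. Following \cite{HM}, consider the distance
\[
\Delta(z,z')=\ind_{\{z\ne z'\}}\big(128+\Phi(z)+\Phi(z')\big),
\]
and couple $\mu_{t_0}^z$ and $\mu_{t_0}^{z'}$ optimally in total variation. Put $q=\Phi(z)+\Phi(z')$. If $q\le128$, the two laws are at total variation distance at most $1/2$, so the mean of $\Delta$ is at most $96+q/2$. If $q>128$, it is at most $160+q/2$. In both cases it is at most $\frac78(128+q)$.

So $P_{t_0}$ contracts the transport distance associated with $\Delta$ by a factor $7/8$. Since $\Phi(0,\pm1)=1$ and $\mu(\Phi)\le16$, we obtain $d_0(nt_0)\le2(7/8)^n$. Hence $d_0(t)\le Ce^{-ct/T}$.

For $y\ge0$ and $0\le\lambda\le c/T$, the strong Markov property at $\sigma_0$ now gives
\[
\TV{\mu_t^{y,w}-\mu}\le Ce^{-\lambda t}\,\E_{y,w}e^{\lambda\sigma_0}.
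\]
Lemma~\ref{lem:hit} and \eqref{eq:scales} yield \eqref{eq:upper}. The next bound in the theorem follows from $H(y)\le(1+2\gamma\ell)|y|\le26T|y|/\ell$. Taking $\lambda=c/(T+\sqrt{TH(y)})$ in \eqref{eq:upper} gives the upper bounds on $\tmix$ in \eqref{eq:tmix} and \eqref{eq:cutoff}.
\end{proof}

\section{Lower bounds on the mixing time}\label{sec:lower}

By symmetry we assume that $y\ge0$. We use that $d_y$ is nonincreasing.

\subsection{The journey to the origin}

Expanding the first bound of Lemma~\ref{lem:hit} to second order in $\lambda$, and using \eqref{eq:means}, we get $\Var_{y,-1}\sigma_0\le16BH(y)$. By Lemma~\ref{lem:lyap}, a stationary path avoids the origin during a time $u$ with probability at most $192B/u$. Therefore, when $t+u<H(y)$,
\[
d_y(t)\ge\PP_{y,-1}(\sigma_0>t+u)-\frac{192B}u\ge1-\frac{16BH(y)}{(H(y)-t-u)^2}-\frac{192B}u .
\]
Choosing $u=384B/(1-\varepsilon)$, we find
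\begin{equation}\label{eq:low1}
\tmix(y,\varepsilon)\ge H(y)-C_\varepsilon\big(B+\sqrt{BH(y)}\big).
\end{equation}
With \eqref{eq:scales}, this completes the proof of \eqref{eq:cutoff}.

\subsection{Crossing the bulk}

The position density of $\mu$ is at most $1/\ell$, and $|Y_t-y|\le t$. Hence $d_y(t)\ge1-2t/\ell$ and $\tmix(y)\ge3\ell/8$.

Suppose now that $\gamma\ell\ge40$. Let $J$ be the interval between the quantiles of orders $2/5$ and $3/5$ of the position under $\mu$. Its ends are at distance at least $\ell/10$ from the median. On $J$ we have $h\ge2\ell/5$, so $b-a\le5/(2\ell)$ and $|r-\gamma|\le5/(2\ell)$.

The function $f(y,w)=y+w/(2\gamma)$ satisfies $Lf=w(1-r/\gamma)$. Start from the median and stop on leaving $J$. Then
\[
|Y_t-Y_0|\le\frac1\gamma+\frac{5t}{2\gamma\ell}+|M_t|,
\]
where $M$ is a martingale with jumps of size $1/\gamma$ at rate at most $2\gamma$. Thus $\E M_t^2\le2t/\gamma$. For $t=\gamma\ell^2/8000$, leaving $J$ before time $t$ requires $\sup_{u\le t}|M_u|\ge\ell/20$. By Doob's inequality, this has probability at most $1/10$.

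A path started on one side of the median must pass through the median to get beyond the opposite end of $J$. At time $t$ it is there with probability at most $1/10$, whereas this region has $\mu$-measure $2/5$. So $d_y(t)\ge3/10$.

In all cases, then, $\tmix(y)\ge cB$. Together with \eqref{eq:low1}, this gives
\begin{equation}\label{eq:low2}
\tmix(y)\ge c\,\big(B+H(y)\big).
\end{equation}

\subsection{Near periodicity}

Since $T\le2B+\ell^2/\Theta$, it remains to prove that $\tmix(y)\ge c\ell^2/\Theta$. If $\ell\le256\,\Theta$, this follows from \eqref{eq:low2}. It also does if $\gamma y\ge1/8$, because then $H(y)\ge1/(8\gamma)\ge\ell^2/(96\Theta)$ by \eqref{eq:scales}. Assume that neither holds.

We first compute the variance of a cycle. During an excursion from $o$ to the right, the conditional expectation of $\tau_0$ is $t+\E_{Z_t}\sigma_0$. This is a square-integrable martingale of finite variation, with jumps $\pm2h(Y_t)$. By Lemma~\ref{lem:green},
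\[
\Var\tau_0=\E_o\int_0^{\tau_0}4h(Y_t)^2r(Z_t)\,dt=4\int_0^\infty(a+b)h^2e^{-F}.
\]
Adding the two sides gives $\Var\tau=4\ell\Theta$.

Start from $(y,-1)$. With probability at least $e^{-\gamma y}\ge7/8$, the process arrives at $(0,-1)$ at time $y$. Let $n=\lfloor\ell/(256\Theta)\rfloor\ge1$. By Chebyshev's inequality, the total length of the next $n$ cycles is within $\ell/4$ of $2n\ell$, except with probability at most $64n\Theta/\ell\le1/4$. So, for $t=y+2n\ell-\ell/4$, the process visits $(0,-1)$ during $[t,t+\ell/2]$ with probability at least $5/8$.

Since $2\ell\mu$ is the occupation measure of a cycle, a stationary path does so with probability $\E\min(\tau,\ell/2)/(2\ell)\le1/4$. Hence $d_y(t)\ge3/8$, and
\[
\tmix(y)\ge t\ge n\ell\ge\frac{\ell^2}{512\,\Theta}.
\]
This completes the proof of Theorem~\ref{th:mix}. \qed

\addcontentsline{toc}{section}{\refname}
\end{document}
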